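\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amssymb,mathtools}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\oo}{\mathfrak o}
\newcommand{\dd}{\mathfrak d}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\Eb}{\overline{\mathcal E}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ind}{\operatorname{Ind}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
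\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{One test vector for all Rankin--Selberg twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a cuspidal representation $\pi$ of $\GL(n)$ over a number field
contains one form whose additive twists represent the Rankin--Selberg
$L$-functions of $\pi$ with all cuspidal representations $\tau$ of all
$\GL(m)$, $m<n$. Each $L$-function, with the correct factor at every place, is
the integral of a single rational unipotent translate of that form against a
newform of $\tau$. This extends and sharpens a theorem of Booker,
Krishnamurthy and Lee for $\GL(3)\times\GL(2)$.
\end{abstract}
\maketitle

\section{introduction}\label{intro}
Let $f(z)=\sum a_ne^{2\pi inz}$ be a holomorphic newform and $\chi$ a primitive
character modulo $q$. The series $\sum a_n\chi(n)n^{-s}$ is a linear
combination of Mellin transforms of the translates $f(z+a/q)$, so the one
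function $f$ gives access to all of its character twists. Something is lost
when $q$ is not prime to the level. For instance, if $f$ is the twist by
$\overline\chi$ of a form $g$ of level $1$, then the series is $L(s,g)$
deprived of its Euler factors at the primes dividing $q$.

Booker, Krishnamurthy and Lee \cite{BKL1} found a version of this construction
in higher rank. Let $\pi$ and $\tau$ be generic automorphic representations of
$\GL_n(\A_F)$ and $\GL_m(\A_F)$, where $F$ is a number field and $m<n$. Write
$L(s,\pi\boxtimes\tau)$ for the finite part of the Rankin--Selberg $L$-function
\cite{JPSS2} and $\Lambda(s,\pi\boxtimes\tau)$ for its completion. Write
$L(s,\pi\times\tau)$ for the \emph{naive} convolution of the Euler products
$L(s,\pi)$ and $L(s,\tau)$, which may lack some factors at places where both
representations ramify. For $(n,m)=(3,2)$, their main result
\cite[Theorem~3.4]{BKL1} expresses $L(s,\pi\times\tau)$ as an average of
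\emph{additive twists}, that is, of integrals of rational unipotent translates
of the newform of $\pi$ against the newform of $\tau$. The average reduces to
one term under a condition on the central character of $\tau$. In
\cite{BKL2} they proved the local form of this result for all $n>m$, again
with an average and again for the naive $L$-factor.

The attraction of that theorem is that the vector in $\pi$ does not depend on
$\tau$. In this paper we keep this feature, remove the average, and obtain the
true $L$-function, for all $n>m$. To describe the result
(Theorem~\ref{main1}), take $F=\Q$ and $\pi$ cuspidal. Given a vector $\xi$ in
$\pi$, a form $\varphi$ in $\tau$ and a rational unipotent matrix $u$, the
additive twist $\Lambda(s,\xi,\varphi,u)$ is an integral over an arithmetic
quotient $\coprod_j\Gamma_j\backslash\GL_m(\R)$. Up to normalization, its
$j$th piece is
\[
\int_{\Gamma_j\backslash\GL_m(\R)}
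\Phi_j\!\left(u\begin{pmatrix}h&\\&I_{n-m}\end{pmatrix}\right)
\varphi_j(h)|\det h|^{s-\frac{n-m}2}\,dh,
\]
where $\Phi_j$ and $\varphi_j$ are classical forms attached to $\xi$ and
$\varphi$. We prove that there are a vector $\xi_f$ in the finite part of $\pi$,
spherical wherever $\pi$ is unramified, and a finite set
$\mathcal A\subset\Q$, with the following property. For \emph{every} $m<n$ and
\emph{every} $\tau$, of conductor $q$ say, there is an $\alpha\in\mathcal A$
such that
\begin{equation}\label{paraphrase}
\Lambda\bigl(s,\xi_\infty\otimes\xi_f,\varphi,\,
I_n+\alpha E_{12}+q^{-1}E_{1,m+1}\bigr)
=C\,\Psi_\infty(s,\xi_\infty,\varphi_\infty)L(s,\pi\boxtimes\tau).
\end{equation}
Here the $E_{ij}$ are matrix units, $\varphi$ is new at all finite places,
$\Psi_\infty$ is the archimedean zeta integral, and $C\ne0$ is a constant. If
$\tau$ is unitary cuspidal and $m\ge2$, then $|C|\asymp_\pi q^{-m/2}$. The
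archimedean vector can be fixed too: there is one smooth $\xi_\infty$ such
that, for every cuspidal $\tau$ and a suitable $\varphi_\infty$, the right-hand
side of \eqref{paraphrase} is exactly $\Lambda(s,\pi\boxtimes\tau)$.

If the newform of $\pi$ is used instead of $\xi_f$, then the single twist with
$\alpha=0$ gives the naive $L$-function, with an explicit constant and no
condition on $\tau$ (Theorem~\ref{main2}). In Section~\ref{sharp} we show that
these two differences between the theorems are forced, already in the local
theory of $\GL_3\times\GL_2$. The essential vector of $\pi$ cannot produce the
true $L$-factor in general. Moreover, no fixed vector can do so if $u$ is
confined to the last column, as it is in \cite{BKL1}.

The main work is at a finite place where $\pi$ ramifies, and it has three steps.
First, finitely many vectors suffice for all $\tau$ of bounded conductor. This
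is proved by a resultant argument in algebraic families. Second, if some
constituents of $\tau$ are very highly ramified, the stability of
$\gamma$-factors turns the twisted integral into an untwisted integral for the
remaining constituents. By the pigeonhole principle, finitely many vectors then
suffice for all $\tau$. Third, these vectors are added together in such a way
that the entry $\alpha$ selects any one of them. We do not obtain a closed
formula for $\xi_f$ or a bound for its level.

The closest result besides \cite{BKL1,BKL2} is due to Nelson
\cite[Question~2]{FP}. For $m=n-1$ he found one local vector whose unipotent
translates, paired with a suitable vector in any given $\tau$, yield an integral
that is finite and non-zero for all $s$. Such an integral has none of the poles
of the $L$-factor. Test vectors that give the $L$-factor itself, but are chosen
for the pair $(\pi,\tau)$, have been constructed for various classes of
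representations; see \cite{Kim,KM,Kar,Gro}. Unipotent translates also appear in
the Birch lemma of \cite{KMS,Jan}. Among our tools, Howe vectors are borrowed
from work on local converse theorems \cite{Bar,Chai}, and the exchange of roots
in Lemma~\ref{lift} goes back to \cite[\S2.6]{JPSS2}.

\section{preliminaries}\label{prelim}
For $r\le m$ we regard $\GL_r$ as a subgroup of $\GL_m$ through
$h\mapsto\diag(h,I_{m-r})$. Let $U_m$ be the upper unipotent subgroup of
$\GL_m$, let $w_m$ be the antidiagonal permutation matrix, and let
$e_1,\ldots,e_m$ be the standard row vectors. Let $P_m$ be the group of
matrices with last row $e_m$, and $Q_m$ the group of matrices with first column
${}^te_1$. The automorphism $g^*=w_m{}^tg^{-1}w_m$ preserves $U_m$ and exchanges
$P_m$ and $Q_m$. We fix $n\ge2$, and for $m<n$ we put
\[
u_m(\alpha,\beta)=I_n+\alpha E_{12}+\beta E_{1,m+1},\qquad
u_m(\beta)=u_m(0,\beta),\qquad d(t)=\diag(1,t,1,\ldots,1).
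\]
Then $u_m(\alpha,\beta)=u_m(\beta)u_1(\alpha)$, and $u_m(\beta)$ commutes with
$Q_m$.

For the rest of this section $F_v$ is a $p$-adic field, with integers $\oo$,
maximal ideal $\p=\varpi\oo$, valuation $\ord$ and absolute value
$\|\varpi\|=q^{-1}$. Let $\psi$ be a character of $F_v$ of conductor $\oo$, and
put $\psi(u)=\psi(\sum u_{i,i+1})$ on $U_m=U_m(F_v)$. We write $G_m=\GL_m(F_v)$,
$K_m=\GL_m(\oo)$, and $K_m(\p^l)$ for the principal congruence subgroups. The
groups $K_m$ and $U_m\cap K_m$ have volume $1$, and integrals over compact groups
are always averages. If $f$ is a function on a group, $gf$ is its right
translate by $g$.

Let $\G_m$ be the set of irreducible admissible generic representations of
$G_m$. Each $\tau\in\G_m$ is irreducibly induced from essentially
square-integrable representations \cite[Theorem~9.7]{Zel}. We write
$\tau=\Delta_1\boxplus\cdots\boxplus\Delta_b$ and call the $\Delta_i$ the
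\emph{factors} of $\tau$. We denote the central character by $\omega_\tau$, and
we write
$\epsilon(s,\tau,\psi)=\epsilon(\tau)q^{c(\tau)(\frac12-s)}$, so that
$c(\tau)=\sum c(\Delta_i)$ is the conductor exponent. The \emph{Langlands
parameters} of $\tau$ are the numbers $y_1,\ldots,y_m$, possibly zero, with
$L(s,\tau)=\prod(1-y_jq^{-s})^{-1}$. At least one of them is zero if
$c(\tau)>0$. If $\pi\in\G_n$ has parameters $x_i$, the naive factor is
$L(s,\pi\times\tau)=\prod_{i,j}(1-x_iy_jq^{-s})^{-1}$. It equals the true factor
$L(s,\pi\boxtimes\tau)$ when $\pi$ is unramified.

Put $\vartheta=\frac12-\frac1{n^2+1}$. We call $\tau$ \emph{moderate} if
$\overline\tau\cong\widetilde\tau$ and each factor is a twist of a unitary
representation by $\|\det\|^{s_i}$ with $-\vartheta\le s_i\le\vartheta$. In that
case $|\omega_\tau|=|\epsilon(\tau)|=1$. Local components of unitary cuspidal
representations of $\GL_m$, $m\le n$, are moderate \cite{LRS,MS}.

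For $W$ in a Whittaker model $\W(\tau,\psi^{\pm1})$, the functions
$\widetilde W(g)=W(w_m{}^tg^{-1})$ and $W^*(g)=W(g^*)=\widetilde W(gw_m)$ lie in
$\W(\widetilde\tau,\psi^{\mp1})$. We use the following known results.

\smallskip\noindent
(a) \emph{Kirillov models} \cite{BZ,Ber}. Restriction to $P_m$ is injective on
$\W(\tau,\psi)$. Its image contains every smooth left $(U_m,\psi)$-equivariant
function of compact support modulo $U_m$. Applying $*$, the same holds for $Q_m$.

\smallskip\noindent
(b) \emph{Essential vectors} \cite{JPSS1,J1,Mat,Miy}. There is a unique
$W^0_\tau\in\W(\tau,\psi)$ with $W^0_\tau(1)=1$ that is fixed by all $k\in K_m$
with last row congruent to $e_m$ modulo $\p^{c(\tau)}$. Let
$\varpi^\lambda=\diag(\varpi^{\lambda_1},\ldots,\varpi^{\lambda_m})$. If
$\lambda_m=0$, or if $\tau$ is unramified, then
\begin{equation}\label{schur}
W^0_\tau(\varpi^\lambda)=\delta_m^{1/2}(\varpi^\lambda)s_\lambda(y_1,\ldots,y_m)
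\end{equation}
for $\lambda_1\ge\cdots\ge\lambda_m$, and $W^0_\tau(\varpi^\lambda)=0$ otherwise.
Here $\delta_m$ is the modulus character of the Borel subgroup and $s_\lambda$ is
the Schur polynomial.

On the smaller group we impose the congruence on the first column instead. Thus
the \emph{new vector} of $\tau$ will be
\[
V^0_\tau=(W^0_{\widetilde\tau})^*\in\W(\tau,\psi^{-1}).
\]
It satisfies $V_\tau^0(1)=1$ and is fixed by all $k\in K_m$ with first column
congruent to ${}^te_1$ modulo $\p^{c(\tau)}$, in particular by $Q_m(\oo)$. It is
a multiple of the translate of the usual essential vector by
$w_m\diag(\varpi^{c(\tau)}I_{m-1},1)$. The two vectors agree if $m=1$, or if
$m=2$ and $\omega_\tau$ is unramified.

\smallskip\noindent
(c) \emph{Zeta integrals} \cite[Theorem~2.7]{JPSS2}. Let $r<m$, $\sigma\in\G_m$,
$\rho\in\G_r$, $W\in\W(\sigma,\psi)$ and $V\in\W(\rho,\psi^{-1})$. The integrals
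\[
\Psi(s;W,V)=\int_{U_r\backslash G_r}W(h)V(h)\|\det h\|^{s-\frac{m-r}2}\,dh
\]
span $L(s,\sigma\boxtimes\rho)\C[q^{\pm s}]$, and
$\omega_\rho(-1)^{m-1}\gamma(s,\sigma\boxtimes\rho)\Psi(s;W,V)$ is equal to
\begin{equation}\label{fe1}
\int_{U_r\backslash G_r}\int_{M_{m-r-1,r}(F_v)}
\widetilde W\!\left(\begin{psmallmatrix}h&&\\x&I_{m-r-1}&\\&&1\end{psmallmatrix}
\begin{psmallmatrix}I_r&\\&w_{m-r}\end{psmallmatrix}\right)
\widetilde V(h)\|\det h\|^{1-s-\frac{m-r}2}\,dx\,dh.
\end{equation}
If $r=m$ and $\phi$ is a Schwartz function on $F_v^m$, one puts
\[
\Psi(s;W,V,\phi)=\int_{U_m\backslash G_m}W(g)V(g)\phi(e_mg)\|\det g\|^s\,dg.
\]
With $\widehat\phi(y)=\int\phi(x)\psi(x\,{}^ty)\,dx$, we then have
\begin{equation}\label{fe2}
\Psi(1-s;\widetilde W,\widetilde V,\widehat\phi)
=\omega_\rho(-1)^{m-1}\gamma(s,\sigma\boxtimes\rho)\Psi(s;W,V,\phi).
\end{equation}
These are identities of rational functions of $q^{-s}$. The $L$-factors are
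multiplicative with respect to $\boxplus$, and the $\gamma$-factors with respect
to cuspidal support. We allow $r=0$, with the conventions that $c(\rho)=0$, all
local factors are $1$, $V=1$ and $\Psi(s;W,V)=W(1)$.

\smallskip\noindent
(d) \emph{Completeness} (\cite[\S3]{JPSS1}, \cite[Lemma~3.2]{JS}). Let $f'$ be a
smooth left $(U_m,\psi^{-1})$-equivariant function on $G_m$, of compact support
modulo $U_m$. If $\int_{U_m\backslash G_m}Wf'=0$ for all $\sigma\in\G_m$ and all
$W\in\W(\sigma,\psi)$, then $f'=0$.

\smallskip\noindent
(e) \emph{Families} (\cite[\S2]{CS}, \cite[\S3]{CPS3}). Fix essentially
square-integrable $\Delta_1,\ldots,\Delta_b$. For $t\in(\C^\times)^b$ let $\rho_t$
be induced from the twists $\Delta_i\otimes t_i^{\ord\det}$. Realize all $\rho_t$
on one space by restriction to the maximal compact subgroup. Then there are
intertwining maps $f\mapsto V_{f,t}$ from $\rho_t$ to the
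$\psi^{-1}$-Whittaker functions, non-zero for each $t$, such that $V_{f,t}(g)$ is
a Laurent polynomial in $t$ for all $f$ and $g$.

\smallskip
Next we introduce Howe vectors for the group $Q_m$. For $l\ge1$ put
\[
H_{m,l}=\bigl\{k\in G_m:(k-I_m)_{ij}\in\p^{l(1+2i-2j)}\text{ for all }i,j\bigr\},
\qquad J_{m,l}=H_{m,l}\cap Q_m.
\]
The group $H_{m,l}$ is a diagonal conjugate of $K_m(\p^l)$. It is stable under
$*$, and $\theta(k)=\psi(\sum k_{i,i+1})$ is a character of it. We have
$J_{m,l}=J^+_{m,l}J^-_{m,l}$, where $J_{m,l}^+=J_{m,l}\cap U_m$ and
$J^-_{m,l}\subseteq K_m(\p^l)$ is the lower triangular part. Define projections
\[
\E_{m,l}W=\int_{J_{m,l}}\theta(k)^{-1}kW\,dk,\qquad
\Eb_{m,l}V=\int_{J_{m,l}}\theta(k)\,kV\,dk.
\]
For $V$ on $G_m$ they satisfy $\Psi(s;\E_{m,l}W,V)=\Psi(s;W,\Eb_{m,l}V)$.

\begin{lemma}\label{howe}
Let $\tau\in\G_m$. The image of $\Eb_{m,l}$ on $\W(\tau,\psi^{-1})$ is spanned by
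one function $V_{\tau,l}$, whose restriction to $Q_m$ is supported on
$U_mJ^-_{m,l}$ and equal to $1$ on $J^-_{m,l}$. Moreover:
\begin{enumerate}
\item if $V$ is fixed by $J^-_{m,l}$, then $\Eb_{m,l}V=V(1)V_{\tau,l}$;
\item $\Eb_{m,1}V_{\tau,l}=\kappa V_{\tau,1}$, where $\kappa>0$ does not depend
on $\tau$.
\end{enumerate}
Likewise $\E_{m,l}\W(\tau,\psi)$ is spanned by a function $W_{\tau,l}$ with the
same description on $Q_m$.
\end{lemma}
\begin{proof}
Let $f$ be a function on $Q_m$ that is left $(U_m,\psi^{-1})$-equivariant and
right $(J_{m,l},\theta^{-1})$-equivariant. We show by induction on $m$ that $f$ is
supported on $U_mJ_{m,l}$. Suppose that $f(\diag(1,h))\ne0$. Translating by
$\begin{psmallmatrix}1&x\\&I_{m-1}\end{psmallmatrix}$ gives
$\psi((xh^{-1})_1)=\psi(x_1)$ whenever $x_i\in\p^{l(1-2i)}$ for all $i$. Hence
$(h^{-1}-I_{m-1})_{i1}\in\p^{l(2i-1)}$. So $h^{-1}$ has the same first column as
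some $k\in H_{m-1,l}$. Then $hk\in Q_{m-1}$ and $\diag(1,k)\in J_{m,l}$, and the
induction hypothesis applies to $f(\diag(1,\cdot))$.

The first assertion now follows from (a). For any $V$ we have
$(\Eb_{m,l}V)(1)=\int_{J^-_{m,l}}V(k)\,dk$. This gives (1), and it gives (2) with
$\kappa=[J^-_{m,1}:J^-_{m,l}]^{-1}$. The case of $\psi$ is identical.
\end{proof}

In particular $V_{\tau,1}=\Eb_{m,1}V^0_\tau$. Hence $V_{\tau,1}$ is fixed by an
open subgroup depending only on $m$ and $c(\tau)$.

Finally, we need the stability of $\gamma$-factors in the following form.

\begin{lemma}\label{stab}
Let $K'$ be a compact open subgroup of $G_m$. There is a number $D'\ge0$ with
the following property. If $\tau'\in\G_{m'}$, $1\le m'\le m$, and all factors of
$\tau'$ have conductor exponent greater than $D'$, then there is $y\in F_v^\times$
with $\ord y=c(\tau')$ such that
\[
\gamma(s,\sigma\boxtimes\tau')=\omega_\sigma(y)\,\epsilon(s,\tau',\psi)^m
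\]
for every $\sigma\in\G_m$ that has a non-zero $K'$-fixed vector.
\end{lemma}
\begin{proof}
If $D'$ is large, every member $\eta$ of the cuspidal support of $\tau'$ has large
conductor. By multiplicativity we may assume that $\tau'=\eta$. Under the local
Langlands correspondence \cite{HT,Hen}, $\eta$ corresponds to an irreducible
representation $\varrho$ of the Weil group, of large slope. The cuspidal supports
of the $\sigma$ in question form a finite set up to unramified twists, so the
corresponding Weil representations $\varrho'$ have bounded slopes. Thus we may
assume that these slopes are less than half the slope of $\varrho$.

Then the $L$-factors of $\varrho'\otimes\varrho$ and its dual are $1$. The theorem
of Deligne and Henniart \cite[Th\'eor\`eme~4.6]{DH} provides $y$, depending only
on $\varrho$ and $\psi$, such that
\[
\epsilon(s,\varrho'\otimes\varrho,\psi)
=\det\varrho'(y)\,\epsilon(s,\varrho,\psi)^{\dim\varrho'}
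\]
for all $\varrho'$ satisfying this condition on slopes. Taking $\varrho'$ to be
an unramified character shows that $\ord y=c(\eta)$.
\end{proof}

\section{$\GL_n\times\GL_m$}\label{GLm}
\subsection{Additive twists}\label{add}
Let $F$ be a number field with different $\dd$. Let $\bigotimes\psi_v$ be the
standard character of $F\backslash\A_F$. At a finite place,
$\psi_v(x)=\psi(\mathsf d_vx)$, where $\psi$ has conductor $\oo_v$ and
$\mathsf d_v$ generates $\dd\oo_v$; we take $\mathsf d_v=1$ for $v\nmid\dd$. As is
customary for Hilbert modular forms, we transport the groups, measures and
vectors of Section~\ref{prelim} by conjugation. That is, a $\psi$-Whittaker
function $W$ is replaced by the $\psi_v$-Whittaker function $W(aga^{-1})$, where
$a=\diag(\mathsf d_v^{n-1},\ldots,\mathsf d_v,1)$, and likewise on $\GL_m$. This
preserves zeta integrals, and
\begin{equation}\label{transport}
a\,u_m(\alpha,\beta)\,a^{-1}=u_m(\mathsf d_v\alpha,\mathsf d_v^m\beta).
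\end{equation}

Let $\pi=\bigotimes\pi_v$ be an irreducible admissible generic representation of
$\GL_n(\A_F)$, of conductor $\n$. We assume that its central character is
automorphic and that its Euler product converges absolutely in a half-plane. As
in \cite{BKL1}, $\pi$ need not be automorphic, and at infinity we use
Casselman--Wallach completions. For a vector $\xi$ with Whittaker function
$W_\xi$, and $m<n$, put
\[
\PP_m\xi(g)=\sum_{\gamma\in U_m(F)\backslash\GL_m(F)}W_\xi(\gamma g).
\]
This function is left invariant under $P_{m+1}(F)$. If $\pi$ is cuspidal, then
$\PP_{n-1}\xi$ is the cusp form attached to $\xi$, and $\PP_m\xi$ is a Fourier
coefficient of that form.

Let $\tau$ be an irreducible automorphic subrepresentation of $\GL_m(\A_F)$ with
non-zero Whittaker coefficients. For $\varphi\in\tau$ and $\Re(s)\gg1$ one has
\cite{CPS1,CPS2}
\begin{equation}\label{unfold}
\int_{\GL_m(F)\backslash\GL_m(\A_F)}\PP_m\xi(h)\varphi(h)
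\|\det h\|^{s-\frac{n-m}2}\,dh
=\Psi_\infty(s,\xi_\infty,\varphi_\infty)
\prod_{v<\infty}\Psi(s;W_{\xi_v},W_{\varphi_v}).
\end{equation}
Here $\xi$ and $\varphi$ are decomposable, $\Psi_\infty$ is the zeta integral over
$F_\infty$, and the archimedean measures are chosen so that
$U_m(F)\backslash U_m(\A_F)$ has volume $1$. We call $\varphi$ a \emph{newform} if
its Whittaker function is $W_{\varphi_\infty}\prod_{v<\infty}V^0_{\tau_v}$.

Let $u=u_m(\alpha,\beta)$ with $\alpha,\beta\in F$, and write $u_\infty$ and $u_f$
for its archimedean and finite parts. Choose a compact open subgroup
$K\subset\GL_m(\A_{F,f})$ fixing $\varphi$ and $\pi(u_f^{-1})\xi$. Choose a finite
set $T$ of finite places outside which $\xi_v$ is fixed by
$u_m(x\alpha,x\beta)$ for all $x\in\oo_v$. By strong approximation there are
integral finite id\`eles $\mathsf a_j$, equal to $1$ at the places of $T$, such
that
\[
\GL_m(\A_F)=\coprod_j\GL_m(F)\GL_m(F_\infty)h_jK,\qquad
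h_j=\diag(\mathsf a_j^{-1},1,\ldots,1).
\]
Put $\Gamma_j=\GL_m(F)\cap h_jKh_j^{-1}$, and define classical forms by
$\Phi_j(g)=\PP_m\xi(g,h_j)$ and $\varphi_j(h)=\varphi(h,h_j)$. The
\emph{additive twist} is
\[
\Lambda(s,\xi,\varphi,u)=\vol(K)\sum_j\|\mathsf a_j\|^{\frac{n-m}2-s}
\int_{\Gamma_j\backslash\GL_m(F_\infty)}\Phi_j(u_\infty h)\varphi_j(h)
\|\det h\|_\infty^{s-\frac{n-m}2}\,dh.
\]
It is the analogue of the sum $\sum_j\Lambda_j$ in \cite[\S3.2]{BKL1}.

\begin{lemma}\label{euler}
The additive twist is well defined for $\Re(s)\gg1$, and
\[
\Lambda(s,\xi,\varphi,u)=\Psi_\infty(s,\xi_\infty,\varphi_\infty)
\prod_{v<\infty}\Psi(s;u^{-1}W_{\xi_v},W_{\varphi_v}).
\]
\end{lemma}
\begin{proof}
Put $\xi'=\pi(u_f^{-1})\xi$. Since
$h_j^{-1}u_fh_j=u_m(\mathsf a_j\alpha,\mathsf a_j\beta)$, our choices give
$\pi(h_j)\xi'=\pi(u_f^{-1}h_j)\xi$. As $u\in P_{m+1}(F)$, it follows that
\[
\PP_m\xi'(h,h_j)=\PP_m\xi(h,u_f^{-1}h_j)=\Phi_j(u_\infty h).
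\]
So the integrand is $\Gamma_j$-invariant, and $\Lambda(s,\xi,\varphi,u)$ is the
integral \eqref{unfold} for $\xi'$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main1}
There are a vector $\xi_f=\bigotimes_{v<\infty}\xi_v$, spherical at all
$v\nmid\n$, and a finite set $\mathcal A\subset F$, both depending only on $\pi$,
with the following properties.
\begin{enumerate}
\item Let $1\le m<n$, let $\tau$ be as above, of conductor $\q$, and let
$\beta\in F$ satisfy $\beta\dd^m+\oo_F=\q^{-1}$. Then there are
$\alpha\in\mathcal A$ and $C\in\C^\times$ such that
\begin{equation}\label{maineq}
\Lambda\bigl(s,\xi_\infty\otimes\xi_f,\varphi,u_m(\alpha,\beta)\bigr)
=C\,\Psi_\infty(s,\xi_\infty,\varphi_\infty)L(s,\pi\boxtimes\tau)
\end{equation}
for all $\xi_\infty$ and all newforms $\varphi\in\tau$.
\item If $\tau$ is unitary and cuspidal, then $\alpha$ can be chosen so that
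\[
|C|\asymp_\pi N(\q)^{-m/2}\prod_{\p\mid\q}\bigl(1-N(\p)^{-m}\bigr)^{-1}.
\]
\item There is a smooth vector $\xi_\infty$, depending only on $\pi$, such that
for every $m<n$ and every cuspidal $\tau$, the right-hand side of \eqref{maineq}
equals $\Lambda(s,\pi\boxtimes\tau)$ for some $K_\infty$-finite $\varphi_\infty$.
\end{enumerate}
\end{theorem}

For the essential vector $\xi_f^0$ of $\pi$, whose Whittaker function is
$\prod_{v<\infty}W^0_{\pi_v}$, everything is explicit.

\begin{theorem}\label{main2}
For $m$, $\tau$, $\beta$ and $\varphi$ as in Theorem~\ref{main1}(1),
\[
\Lambda\bigl(s,\xi_\infty\otimes\xi^0_f,\varphi,u_m(\beta)\bigr)
=\prod_{v\mid\q}C(\tau_v,-\mathsf d_v^m\beta)\cdot
\Psi_\infty(s,\xi_\infty,\varphi_\infty)L(s,\pi\times\tau),
\]
where the non-zero constants $C(\tau_v,\cdot)$ are given by \eqref{const}.
\end{theorem}

Theorem~\ref{main1} rests on the following local statement. From here until the
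end of \S\ref{merge} we use the local notation of Section~\ref{prelim}, and
$\pi\in\G_n$ is fixed. We say that $\beta\in F_v$ is \emph{adapted} to $\tau$ if
$\beta\oo+\oo=\p^{-c(\tau)}$.

\begin{theorem}\label{local}
There are $W_\pi\in\W(\pi,\psi)$ and a finite set $\mathcal A\subset F_v$ with the
following property. For all $1\le m<n$, all $\tau\in\G_m$ and all $\beta$ adapted
to $\tau$, there are $\alpha\in\mathcal A$ and $C\in\C^\times$ such that
\[
\Psi\bigl(s;u_m(\alpha,\beta)W_\pi,V^0_\tau\bigr)=C\,L(s,\pi\boxtimes\tau),
\]
and such that $|C|\asymp_\pi q^{-mc(\tau)/2}$ if $\tau$ is moderate.
\end{theorem}

\begin{remark}
For $m\ge2$ we may move $u_1(\alpha)$ to the other vector and conjugate by $w_m$.
Thus, for every $\tau$ and adapted $\beta$, the translate of the fixed vector
$w_mW_\pi$ by $I_n+\beta E_{m,m+1}$ pairs with some vector of $\tau$ to give
$L(s,\pi\boxtimes\tau)$. For $m=n-1$ this is the statement of
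\cite[Question~2]{FP}, with the $L$-factor in place of a function without zeros
or poles.
\end{remark}

\subsection{The essential vector}\label{ess}
For $W\in\W(\pi,\psi)$ and $g\in G_m$ we have
\begin{equation}\label{mult}
W(g\,u_m(\beta))=\psi(\beta g_{m1})W(g),
\end{equation}
and $W(g)=0$ when the last row of $g$ is large. This suggests comparing the
twisted integral with a $\GL_m\times\GL_m$ integral for the function
\[
\phi_N(x)=\psi(\beta x_1)\mathbf 1_{(\p^{-N})^m}(x),\qquad N\ge0.
\]

\begin{lemma}\label{dual}
Let $\sigma,\tau\in\G_m$, with $c=c(\tau)\ge1$, and let $\ord\beta=-c$. If
$W\in\W(\sigma,\psi)$ and $V\in\W(\tau,\psi^{-1})$ are fixed by $K_m(\p^{N+c})$,
then
\[
\Psi(s;W,V,\phi_N)=
\frac{\omega_\tau(-1)^m\,q^{-mcs}}
{(1-q^{-m})\,\omega_\tau(\beta)\,\omega_\sigma(-\beta)\,\gamma(s,\sigma\boxtimes\tau)}
\int_{U_{m-1}\backslash G_{m-1}}W^*(h)V^*(h)\|\det h\|^{-s}\,dh.
\]
\end{lemma}
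\begin{proof}
The function $\widehat\phi_N$ is $q^{mN}$ times the characteristic function of
$-\beta e_1+(\p^N)^m$. After the substitution $g\mapsto-\beta gw_m$, the left-hand
side of \eqref{fe2} becomes
\[
q^{mN+mc(1-s)}(\omega_\sigma\omega_\tau)(-\beta)^{-1}
\int_{U_m\backslash P_mK_m(\p^{N+c})}W^*(g)V^*(g)\|\det g\|^{1-s}\,dg.
\]
Write $g=zhk$ with $z$ scalar, $h\in G_{m-1}$ and $k\in K_m$, so that
$dg=\|\det h\|^{-1}d^\times z\,dh\,dk$. The group $P_m(\oo)K_m(\p^{N+c})$ has
index $q^{m(N+c)}(1-q^{-m})$ in $K_m$, and the lemma follows.
\end{proof}

Put $C(\tau,\beta)=1$ if $\tau$ is unramified, and otherwise put
\begin{equation}\label{const}
C(\tau,\beta)=\frac{\omega_\tau(-1)^m\,q^{-mc(\tau)/2}}
{(1-q^{-m})\,\omega_\tau(\beta)\,\epsilon(\tau)^m}.
\end{equation}

\begin{proposition}\label{naive}
If $m<n$, $\tau\in\G_m$ and $\beta$ is adapted to $\tau$, then
\[
\Psi\bigl(s;u_m(\beta)W^0_\pi,V^0_\tau\bigr)=C(\tau,\beta)L(s,\pi\times\tau).
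\]
\end{proposition}
\begin{proof}
Let $y$ be the Langlands parameters of $\tau$. For a partition $\lambda$ with at
most $m$ parts, put
\[
\mu_\lambda=\delta_m^{-1/2}(\varpi^\lambda)\int_{K_m}V^0_\tau(\varpi^\lambda k)
\psi(\beta\varpi^{\lambda_m}k_{m1})\,dk.
\]
We claim that $\mu_\lambda=C(\tau,\beta)s_\lambda(y)$. If $c=c(\tau)=0$, this is
\eqref{schur}.

Let $c\ge1$, and let $\sigma\in\G_m$ be unramified with Satake parameters $t$.
Apply Lemma~\ref{dual} to $W^0_\sigma$ and $V^0_\tau$, with $N=0$. One Langlands
parameter of $\widetilde\tau$ is zero, and $\delta_m/\delta_{m-1}=\|\det\|$ on the
torus of $G_{m-1}$. So by \eqref{schur} and the Cauchy identity, the integral in
the lemma is $L(1-s,\widetilde\sigma\boxtimes\widetilde\tau)$. On the other hand,
\[
\gamma(s,\sigma\boxtimes\tau)=\omega_\sigma(\varpi)^c\epsilon(\tau)^m
q^{mc(\frac12-s)}\frac{L(1-s,\widetilde\sigma\boxtimes\widetilde\tau)}
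{L(s,\sigma\boxtimes\tau)}.
\]
Hence
\[
\sum_\lambda s_\lambda(t)\mu_\lambda q^{-|\lambda|s}
=\Psi(s;W^0_\sigma,V^0_\tau,\phi_0)=C(\tau,\beta)L(s,\sigma\boxtimes\tau)
=C(\tau,\beta)\sum_\lambda s_\lambda(t)s_\lambda(y)q^{-|\lambda|s}.
\]
The possible $t$ are Zariski dense and the Schur polynomials are linearly
independent, so the claim follows.

Now let $x$ be the Langlands parameters of $\pi$. By \eqref{mult} and
\eqref{schur}, the integral in the proposition is
$\sum_\lambda s_\lambda(x)\mu_\lambda q^{-|\lambda|s}$. We conclude by the Cauchy
identity.
\end{proof}

Up to a Weyl element, $\mu_0$ is an instance of the Gauss sum whose non-vanishing
is the key point for Nelson \cite{FP}, who also approaches it through a functional
equation. The use of the Cauchy identity follows \cite{BKL1,BKL2}.

\subsection{Bounded conductor}\label{bounded}
The exponent $j$ in the next result will absorb a monomial that appears in
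\S\ref{unbounded}.

\begin{proposition}\label{family}
Let $0\le r<n$, $D\ge0$ and $j\in\Z$. There is a finite set $S\subset\W(\pi,\psi)$
with the following property. For each $\rho\in\G_r$ with $c(\rho)\le D$, there are
$W\in S$ and $C\in\C^\times$ such that
\[
\Psi(s;W,V_{\rho,1})=C\,q^{jc(\rho)s}L(s,\pi\boxtimes\rho),
\]
and such that $|C|\asymp_{\pi,D,j}1$ if $\rho$ is moderate.
\end{proposition}
\begin{proof}
The case $r=0$ is trivial. Up to unramified twist there are only finitely many
square-integrable representations of bounded rank and conductor. So it is enough
to treat one family $\rho_t$ as in (e), with the $\Delta_i$ unitary. Here $t$ runs
over the Zariski open set $\mathcal D\subseteq(\C^\times)^b$ on which $\rho_t$ is
irreducible. Let $R$ be the ring of regular functions on $\mathcal D$, and put
$X=q^{-s}$ and $V_t=V_{\rho_t,1}$.

The exponent $c=c(\rho_t)$ is constant, so the $V_t$ are fixed by a common open
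subgroup. By multiplicativity,
\[
L(s,\pi\boxtimes\rho_t)^{-1}=\Pi=1+p_1X+\cdots+p_eX^e\in R[X],
\]
where $p_e$ vanishes nowhere. Also, $t\mapsto V_t(g)$ lies in $R$ for each $g$.
Indeed, given $t_0\in\mathcal D$, choose $f$ in (e) with $V_{f,t_0}=V_{t_0}$. Near
$t_0$, Lemma~\ref{howe} shows that $V_t(g)$ is the quotient of the Laurent
polynomials $(\Eb_{r,1}V_{f,t})(g)$ and $(\Eb_{r,1}V_{f,t})(1)$.

\emph{Step 1: a module of integrals.} Let $B_k\subseteq R$ be the span of the
functions $t\mapsto V_t(g)$ with $\ord\det g=k$, and put $B=\bigoplus_kB_kX^k$.
For $W\in\W(\pi,\psi)$, the part of $\Psi(s;W,V_t)$ with $\ord\det h=k$ is a finite
sum whose shape does not depend on $t$. Hence
\[
\Psi(s;W,V_t)=\sum_{k\gg-\infty}a_kX^k,\qquad a_k\in B_k.
\]
Let $M\subseteq R((X))$ be the space of these series. By (a) it contains $1$.

Fix $g$ with $\ord\det g=k$. For large $l$, Lemma~\ref{howe} gives
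\[
\Eb_{r,1}\Eb_{r,l}\,gV_t=\kappa\,V_t(g)V_t\qquad\text{for all }t\in\mathcal D.
\]
Evaluating this at another point shows that $B_kB_{k'}\subseteq B_{k+k'}$, so $B$
is a graded ring. Pairing it with $W$ shows that $V_t(g)X^k\Psi(s;W,V_t)$ is a
constant multiple of $\Psi(s;g^{-1}\E_{r,l}\E_{r,1}W,V_t)$. So $M$ is a
$B$-module, and $B\subseteq M$.

For $Z\in M$, the series $\Pi Z$ is a Laurent polynomial at each point of
$\mathcal D$. Its non-zero coefficients form a countable set, so there is a point
at which none of them vanishes. Therefore $\Pi Z\in R[X^{\pm1}]$.

\emph{Step 2: localization.} Fix $t_0\in\mathcal D$. Let $\Sigma$ be the
multiplicative set of homogeneous elements of $B$ that do not vanish at $t_0$, and
put $B'=\Sigma^{-1}B$. We claim that $\Pi^{-1}\in\Sigma^{-1}M$. This is clear if
$e=0$, so let $e\ge1$.

The translates of $V_{t_0}$ span its Whittaker model. So the specializations at
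$t_0$ of the elements of $\Pi M$ generate the unit ideal of $\C[X^{\pm1}]$. A
complex vector space is not a finite union of proper subspaces. Hence there is
$Z=\sum a_kX^k\in M$ such that $\Pi Z$ and $\Pi$ have no common root at $t_0$.
Subtracting an element of $B$, we may assume that $a_k=0$ for $k<0$.

For large $k$ we have the linear system
\begin{equation}\label{hankel}
\sum_{i=1}^ep_i\,a_{k+\nu-i}=-a_{k+\nu},\qquad \nu=1,\ldots,e.
\end{equation}
Its matrix is invertible at $t_0$. To see this, let $(p_i')$ be in the kernel. The
sequence $\nu\mapsto\sum_ip'_ia_{k+\nu-i}(t_0)$ satisfies the recurrence defined by
$\Pi$ and begins with $e$ zeros, so it vanishes for all $\nu\ge1$. Thus
$(\sum p_i'X^{i-1})Z$ is a polynomial at $t_0$. The reduced denominator of $Z$ at
$t_0$ has degree $e$, so all $p_i'$ are zero.

The determinant of \eqref{hankel} lies in $B_{ek}$, and by Cramer's rule its
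product with $p_i$ lies in $B_{ek+i}$. Hence $p_iX^i\in B'$ for all $i$. It follows
that $\Pi(\lambda X)$ and $(\Pi Z)(\lambda X)$ belong to the polynomial ring
$B'[\lambda]$. Their resultant with respect to $\lambda$ is a homogeneous element
of $B'$ that does not vanish at $t_0$, so it is a unit. It also lies in the ideal
generated by the two polynomials. Setting $\lambda=1$, we get $1=A\Pi+A'\Pi Z$ with
$A,A'\in B'$. Thus $\Pi^{-1}=A+A'Z\in\Sigma^{-1}M$, as claimed.

\emph{Step 3: the degree.} The degrees of the elements of $\Sigma$ are the integers
$\ord\det g$ with $V_{t_0}(g)\ne0$. They are closed under addition and include
$\pm r$, so they form a group $d\Z$. Let $\chi$ be an unramified character of order
$d$. Then $(\chi\circ\det)V_{t_0}=V_{t_0}$, so
$\rho_{t_0}\otimes\chi\cong\rho_{t_0}$. Comparing $\epsilon$-factors gives
$\chi(\varpi)^c=1$, that is, $d\mid c$. Multiplying by a suitable element of
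$\Sigma$, we deduce from Step~2 that
\[
aX^{-jc}\,\Pi^{-1}\in M\qquad\text{for some }a\in R\text{ with }a(t_0)\ne0.
\]

As $t_0$ varies, the Zariski open sets $\{a\ne0\}$ cover $\mathcal D$, so finitely
many of them do. The corresponding vectors form $S$. Moderate $\rho_t$ have
$q^{-\vartheta}\le|t_i|\le q^\vartheta$. Since $\vartheta<\frac12$, no two segments
are linked in this range, so it is a compact subset of $\mathcal D$. On it, the
largest of the finitely many $|a|$ is bounded above and below by positive
constants.
\end{proof}

\subsection{Unbounded conductor}\label{unbounded}
In the next two lemmas we fix $2\le m<n$ and $0\le r<m$, and we put
$w=\begin{psmallmatrix}&I_r\\I_{m-r}&\end{psmallmatrix}\in G_m$. An element
$z\in F_v^\times$ acts through $zI_m\in G_m$. The first lemma removes the highly
ramified factors of $\tau$.

\begin{lemma}\label{transfer}
Let $l\ge1$, let $K'$ be an open normal subgroup of $H_{m,l}$, and let $D'$ be as
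in Lemma~\ref{stab}. Let $\mathcal C$ be the space of left $(U_m,\psi)$-equivariant
functions on $G_m$ that are fixed by $K'$ and by $\E_{m,l}$. Let
$\tau=\rho\boxplus\tau'\in\G_m$, where $\rho\in\G_r$, the vector $V_{\rho,1}$ is
fixed by $K_r(\p^l)$, and all factors of $\tau'$ have conductor exponent greater
than $D'$. Let $\beta$ be adapted to $\tau$.

Then there are $A\in\C^\times$ and $z\in F_v^\times$ with $\ord z=c(\rho)$ such
that, for all large $N$,
\begin{equation}\label{transeq}
\Psi(s;f,V_{\tau,l},\phi_N)=A\|z\|^{ms}\,\Psi(s;zwf,V_{\rho,1})
\qquad\text{for all }f\in\mathcal C,
\end{equation}
as formal Laurent series in $q^{-s}$. If $\rho$ and $\tau'$ are moderate, then
$|A|q^{mc(\tau')/2}$ depends only on $q$, $m$, $r$ and $l$.
\end{lemma}
\begin{proof}
Take $N$ so large that $K_m(\p^N)$ lies in $K'$ and fixes $V_{\tau,l}$.

Let $f\in\mathcal C$. If $f(ak)\ne0$ with $a$ diagonal and $k\in K_m$, then the
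ratios $\|a_i/a_{i+1}\|$ are bounded in terms of $K'$. Hence, on either side of
\eqref{transeq}, each coefficient is a finite linear combination of values of $f$.
Compose the difference of two corresponding coefficients with the projection onto
$\mathcal C$, which is $\E_{m,l}$ followed by the average over $K'$. The result is
integration against a function $f'$ as in (d). So it suffices to prove
\eqref{transeq} for $f\in\mathcal C\cap\W(\sigma,\psi)$, with $\sigma\in\G_m$. By
Lemma~\ref{howe} we may assume that $f=W_{\sigma,l}$ and that this vector is fixed
by $K'$.

For the left-hand side we use Lemma~\ref{dual}. By Lemma~\ref{howe}, the integral
of $W_{\sigma,l}^*V_{\tau,l}^*$ occurring there is a volume $\kappa_1>0$,
independent of $\sigma$, $\tau$ and $s$. Lemma~\ref{stab} gives
\[
\gamma(s,\sigma\boxtimes\tau)=\gamma(s,\sigma\boxtimes\rho)\,\omega_\sigma(y)\,
\epsilon(\tau')^mq^{mc(\tau')(\frac12-s)}.
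\]
Put $z=-(\beta y)^{-1}$. Then $\ord z=c(\tau)-c(\tau')=c(\rho)$, and
\begin{equation}\label{left}
\Psi(s;W_{\sigma,l},V_{\tau,l},\phi_N)=
\frac{\kappa_1\omega_\tau(-1)^mq^{-mc(\tau')/2}}
{(1-q^{-m})\,\omega_\tau(\beta)\,\epsilon(\tau')^m}\cdot
\frac{\omega_\sigma(z)\|z\|^{ms}}{\gamma(s,\sigma\boxtimes\rho)}.
\end{equation}

For the right-hand side, suppose first that $r\ge1$. We have
$\diag(I_r,w_{m-r})w=w_rw_m$. So \eqref{fe1}, for the pair
$(wW_{\sigma,l},V_{\rho,1})$, is equal to
\[
\int_{U_r\backslash G_r}\int
W_{\sigma,l}^*\begin{psmallmatrix}h&&\\x&I_{m-r-1}&\\&&1\end{psmallmatrix}
V_{\rho,1}^*(h)\|\det h\|^{1-s-\frac{m-r}2}\,dx\,dh.
\]
The matrix lies in $P_m$, where $W_{\sigma,l}^*$ is supported on
$U_m(J^-_{m,l})^*$. It belongs to this set exactly when $x$ lies in a certain
lattice and $h\in U_rk$ with $k\in H_{r,l}$ lower triangular. Since
$k\in K_r(\p^l)$, the integrand is then $1$. So the integral is a volume
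$\kappa_2>0$, and
\begin{equation}\label{right}
\Psi(s;zwW_{\sigma,l},V_{\rho,1})
=\kappa_2\,\omega_\rho(-1)^{m-1}\frac{\omega_\sigma(z)}{\gamma(s,\sigma\boxtimes\rho)}.
\end{equation}
For $r=0$ this holds trivially, with $\kappa_2=1$. The lemma follows on comparing
\eqref{left} and \eqref{right}.
\end{proof}

The second lemma shows that the condition $\E_{m,l}f=f$ costs nothing.

\begin{lemma}\label{lift}
Let $W\in\W(\pi,\psi)$. For every large $l$ there is $W'\in\W(\pi,\psi)$ such that
$\E_{m,l}W'=W'$ and
\[
\Psi(s;wW',V_{\rho,1})=\Psi(s;W,V_{\rho,1})\qquad\text{for all }\rho\in\G_r.
\]
\end{lemma}
\begin{proof}
If $r=0$, take $W'=\E_{m,l}W$. Let $r\ge1$. We may assume that $\E_{r,1}W=W$. For
$x\in M_{m-r,r}(F_v)$, with rows $x_{r+1},\ldots,x_m$, put
$\bar n(x)=\begin{psmallmatrix}I_r&\\x&I_{m-r}\end{psmallmatrix}$. We first find
$W_1\in\W(\pi,\psi)$ and a lattice $\mathcal L\subseteq M_{m-r,r}(\oo)$ with
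\begin{equation}\label{exchange}
W_1(h\bar n(x))=\mathbf 1_{\mathcal L}(x)W(h)\qquad\text{for all }h\in G_r
\text{ and all }x.
\end{equation}
For $r<i\le m$ and a column vector $y\in F_v^r$, put
$n_i(y)=I_n+\sum_{\nu\le r}y_\nu E_{\nu,i+1}$. If $x_{i'}=0$ for all $i'>i$, then
every Whittaker function $W''$ satisfies
\[
W''(h\bar n(x)n_i(y))=\psi(x_iy)W''(h\bar n(x)).
\]
Start with $W^{(r)}=W$. Given $W^{(i-1)}$, choose a lattice
$\mathcal L_i\subseteq\oo^r$ such that $\bar n(x)$ fixes $W^{(i-1)}$ whenever
$x_i\in\mathcal L_i$ and the other rows vanish. Let $W^{(i)}$ be the average of
$n_i(y)W^{(i-1)}$ over the dual lattice. By induction,
$W^{(i)}(h\bar n(x))=W(h)\prod_{r<\nu\le i}\mathbf 1_{\mathcal L_\nu}(x_\nu)$ if
$x_{i'}=0$ for all $i'>i$. So $W_1=W^{(m)}$ satisfies \eqref{exchange}.

Let $l$ be so large that $K_m(\p^l)$ fixes $W_1$, and put $W'=\E_{m,l}w^{-1}W_1$.
Then
\[
wW'=\int_{J^+_{m,l}}\theta(k)^{-1}\,wkw^{-1}W_1\,dk.
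\]
Here $wkw^{-1}=\diag(k_1,k_2)\bar n(x)$, where $k_1\in J^+_{r,l}$,
$k_2\in J^+_{m-r,l}$, and $x$ runs over a lattice containing $M_{m-r,r}(\oo)$. For
integral $x$ we have $\theta(k)=\theta(k_1)\theta(k_2)$. When we evaluate at
$h\in G_r$, the element $k_2$ commutes to the left and contributes $\theta(k_2)$.
By \eqref{exchange}, the restriction of $wW'$ to $G_r$ is therefore a positive
multiple of that of $\int_{J^+_{r,l}}\theta(k_1)^{-1}k_1W\,dk_1$.

Since $J^-_{r,l}$ fixes $V_{\rho,1}$, Lemma~\ref{howe} now shows that
$\Psi(s;wW',V_{\rho,1})$ is the same multiple of
\[
\Psi(s;W,V_{\rho,l})=\Psi(s;W,\Eb_{r,1}V_{\rho,l})=\kappa\,\Psi(s;W,V_{\rho,1}).
\]
The constants do not depend on $\rho$, so we may rescale $W'$.
\end{proof}

\begin{proposition}\label{finite}
Let $2\le m<n$. There is a finite set $S_m\subset\W(\pi,\psi)$ with the following
property. For all $\tau\in\G_m$ and all $\beta$ adapted to $\tau$, there are
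$W\in S_m$ and $C\in\C^\times$ such that
\begin{equation}\label{goal}
\Psi(s;u_m(\beta)W,V_{\tau,1})=C\,L(s,\pi\boxtimes\tau),
\end{equation}
and such that $|C|\asymp_\pi q^{-mc(\tau)/2}$ if $\tau$ is moderate.
\end{proposition}
\begin{proof}
We claim that for each $D\ge0$ there is $D'>D$ such that finitely many vectors
suffice for all $\tau$ having no factor with conductor exponent in $(D,D']$.
Granting this, put $D_0=0$ and $D_{i+1}=D_i'$. Any $\tau\in\G_m$ has at most $m$
factors, so their conductor exponents miss one of the $m+1$ intervals
$(D_i,D_{i+1}]$, $0\le i\le m$. The proposition follows.

To prove the claim, write $\tau=\rho\boxplus\tau'$, where $\rho\in\G_r$ collects
the factors with conductor exponent at most $D$. Thus $c(\rho)\le mD$. If $\tau$ is
moderate then so are $\rho$ and $\tau'$, since conjugation and duality preserve
conductors. We may treat each $r$ separately.

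If $r=m$, apply Proposition~\ref{family} with $j=0$ and bound $mD$. The vectors
$u_m(-\beta)W$, with $W\in S$ and $\beta\in\p^{-mD}$, form a finite set with the
required property.

Let $r<m$. Apply Proposition~\ref{family} with $j=m$ and bound $mD$, to get a finite
set $S$. Choose $l$ so that $K_r(\p^l)$ fixes $V_{\rho,1}$ whenever $c(\rho)\le mD$,
and so that Lemma~\ref{lift} provides a vector $W'$ for each $W\in S$. Choose an
open normal subgroup $K'$ of $H_{m,l}$ fixing all the $W'$. Take $D'>D$ as in
Lemma~\ref{stab}. We enlarge $D'$ so that no member of the cuspidal support of
$\tau'$ can be an unramified twist of one of $\widetilde\pi$. Then
$L(s,\pi\boxtimes\tau)=L(s,\pi\boxtimes\rho)$ by \cite[\S8]{JPSS2}. The vectors
\[
z^{-1}W',\qquad W\in S,\quad 0\le\ord z\le mD,
\]
form a finite set, and we show that it suffices.

Given $\tau$ and $\beta$, let $z$ and $A$ be as in Lemma~\ref{transfer}, and let
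$W\in S$ be the vector assigned to $\rho$. The function
$f(g)=W'(gz^{-1})\|\det g\|^{-\frac{n-m}2}$ on $G_m$ lies in $\mathcal C$. For large
$N$, equations \eqref{mult} and \eqref{transeq} and Lemma~\ref{lift} give
\[
\Psi\bigl(s;u_m(\beta)z^{-1}W',V_{\tau,l}\bigr)
=A\|z\|^{m(s-\frac{n-m}2)}\Psi(s;wW',V_{\rho,1})
=A\,q^{-mc(\rho)(s-\frac{n-m}2)}\Psi(s;W,V_{\rho,1}).
\]
By the choice of $j$, this is a non-zero constant times $L(s,\pi\boxtimes\tau)$, and
the constant has the stated size if $\tau$ is moderate. Finally, $\E_{m,l}$ fixes
$u_m(\beta)z^{-1}W'$ and $\Eb_{m,l}V_{\tau,1}=V_{\tau,l}$. So we may replace
$V_{\tau,l}$ by $V_{\tau,1}$ on the left.
\end{proof}

\subsection{Twists by characters}\label{GL1}
For $m=1$ we can write down a suitable function directly.

\begin{lemma}\label{char}
There is $W^\flat\in\W(\pi,\psi)$ whose restriction to $G_1$ is supported in $\oo$
and which satisfies the conclusion of Theorem~\ref{local} for $m=1$. That
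conclusion depends only on the restriction to $G_1$.
\end{lemma}
\begin{proof}
Let $f$ be the restriction of $W$ to $G_1$. For a character $\chi$, the integral in
question is
\[
\int_{F_v^\times}f(y)\psi((\alpha+\beta)y)\chi(y)\|y\|^{s-\frac{n-1}2}\,d^\times y.
\]
After shifting $s$ we may assume that $\chi(\varpi)=1$. Write
$L(s,\pi\otimes\chi)=\sum_{k\ge0}a_k(\chi)q^{-ks}$. This differs from $1$ for only
finitely many $\chi$; let $D\ge1$ bound their conductor exponents. For
$y\in\oo^\times$ put
\[
b_{k,\chi}(y)=\psi(\varpi^{k-c(\chi)}y)\chi(y),\qquad
g_\chi=\int_{\oo^\times}b_{0,\chi}(y)\,d^\times y.
\]
The Gauss sum $g_\chi$ satisfies $|g_\chi|\asymp q^{-c(\chi)/2}$.

For fixed $k\ge1$ the $b_{k,\chi}$ are orthonormal. This is clear for characters of
equal conductor. If $c=c(\chi)>c(\chi')$, then $b_{k,\chi}\overline{b_{k,\chi'}}$ is
$\chi$ times a function invariant under $\oo^\times\cap(1+\p^{c-1})$, so its integral
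is zero.

Define $f$ to be $0$ outside $\oo$ and $1$ on $\oo^\times$, and put
\[
f(\varpi^ky)=q^{-k\frac{n-1}2}\sum_\chi g_\chi a_k(\chi)\overline{b_{k,\chi}(y)}
\qquad(k\ge1,\ y\in\oo^\times).
\]
By \eqref{schur}, outside a compact set $f$ agrees with a finite linear combination
of the functions $(\chi^{-1}\circ\det)W^0_{\pi\otimes\chi}\in\W(\pi,\psi)$. So by (a)
it is the restriction of some $W^\flat$.

Let $\mathcal A$ be a set of representatives for $\p^{-D}/\oo$ containing $0$. If
$c(\chi)\le D$, choose $\alpha\in\mathcal A$ with
$\alpha+\beta\equiv\varpi^{-c(\chi)}$ modulo $\oo$. By orthonormality the integral is
$g_\chi L(s,\pi\otimes\chi)$. If $c(\chi)>D$, take $\alpha=0$. The terms with $k\ge1$
vanish by the invariance argument above, and the term $k=0$ is a Gauss sum of
absolute value $|g_\chi|$. In this case $L(s,\pi\otimes\chi)=1$, so we are done.
\end{proof}

\subsection{Proof of Theorem~\ref{local}}\label{merge}
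For $n=2$ the theorem is Lemma~\ref{char}, so let $n\ge3$. For $2\le m<n$,
$\tau\in\G_m$ and $\beta$ adapted to $\tau$, consider the linear map
\[
\ell(W)=\Psi(s;u_m(\beta)W,V^0_\tau).
\]
Since $V_{\tau,1}=\Eb_{m,1}V^0_\tau$, the left-hand side of \eqref{goal} is
$\ell(\E_{m,1}W)$. Let $W_1,\ldots,W_R$ be a list of all the vectors $\E_{m,1}W$ with
$2\le m<n$ and $W\in S_m$. It suffices to find $W_\pi$ and
$\alpha_1,\ldots,\alpha_R$ such that $W_\pi=W^\flat$ on $G_1$ and
\begin{equation}\label{select}
\ell(u_1(\alpha_i)W_\pi)=\ell(W_i)\qquad\text{for all $i$ and all $\ell$ as above.}
\end{equation}

Every $\ell$ is invariant under $d(t)\in Q_m(\oo)$, for $t\in\oo^\times$. Since
\[
u_1(-a)d(t)u_1(a)=\begin{pmatrix}1&a(1-t)\\&t\end{pmatrix},
\]
we have $\ell(u_1(a)W)=0$ whenever one of these matrices multiplies $W$ by a scalar
other than $1$.

Because $J_{2,1}\subseteq J_{m,1}$, each $W_i$ satisfies
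\begin{equation}\label{eigen}
\begin{psmallmatrix}1&x\\&t\end{psmallmatrix}W_i=\psi(x)W_i
\qquad(x\in\p^{-1},\ t\in1+\p).
\end{equation}
Taking $t\in1+a^{-1}\p^{-1}$, we see that $\ell(u_1(a)W_i)=0$ if $\ord a\le-2$. Put
\[
\alpha_i=\varpi^{-i-1},\qquad W^\sharp=\sum_{i=1}^Ru_1(-\alpha_i)W_i.
\]
Then $W^\sharp$ satisfies \eqref{select}. By \eqref{eigen}, its restriction to $G_1$
is supported on $1+\p$.

It remains to correct this restriction without disturbing \eqref{select}. Put
$W'=W^\flat-W^\sharp$, and note that its restriction to $G_1$ is supported in $\oo$.
Let $\eta$ be a character of $\oo^\times$ that is non-trivial on $1+\p^{R+1}$. Choose
$N\ge1$ such that $\eta(t)=1$ and $d(t)W'=W'$ for $t\in1+\p^N$. Define, by averaging,
\[
W''=\int_{\p^{-N}}\psi(-x)\,(I_n+xE_{23})W'\,dx,\qquad
W'''=[\oo^\times:1+\p^N]\int_{Q_2(\oo)}\eta(k_{22})^{-1}kW''\,dk.
\]
For $y\in G_1$ we have $W''(y\,d(t))=\mathbf 1_{1+\p^N}(t)W'(y)$. As $W'(y)$ is
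supported in $\oo$, it follows that $W'''=W'$ on $G_1$. On the other hand, $Q_2(\oo)$
acts on $W'''$ through $\eta(k_{22})$. Taking $t\in1+\p^{R+1}$ with $\eta(t)\ne1$, we
get $\ell(u_1(\alpha_i)W''')=0$ for all $i$. Hence $W_\pi=W^\sharp+W'''$ has both
required properties.\qed

\subsection{Archimedean places}\label{arch}
In this subsection $F_v$ is $\R$ or $\C$, and all representations are irreducible
generic Casselman--Wallach representations. We fix one, $\pi$, of $G_n$.

\begin{proposition}\label{archprop}
Let $\mathcal T$ be a countable set of representations of the groups $G_m$,
$2\le m<n$. There is $W\in\W(\pi,\psi_v)$ with the following property. If $\tau$ lies
in $\mathcal T$ or is a character of $G_1$, then
$\Psi(s;W,V)=L(s,\pi\boxtimes\tau)$ for some $V\in\W(\tau,\psi_v^{-1})$ that is
finite under the maximal compact subgroup.
\end{proposition}
\begin{proof}
First fix $\tau$, on any $G_m$ with $m<n$, and a finite vector $V\ne0$. We show that
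some $W$ satisfies $\Psi(s;W,V)=L(s,\pi\boxtimes\tau)$. For $\Re(s)\gg1$ the form
$\Psi(s;\cdot,\cdot)$ is continuous. By \cite[Theorem~2.6]{J2}, the $L$-factor is its
value on an element of the completed projective tensor product. By
\cite[Theorem~45.1]{Tr} we may therefore write
\[
L(s,\pi\boxtimes\tau)=\sum_j\lambda_j\Psi(s;W_j,V_j),\qquad
\sum_j|\lambda_j|<\infty,\quad W_j\to0,\quad V_j\to0.
\]
Let $\mathcal S$ be the algebra of rapidly decreasing smooth functions on
$\{g\in G_m:\|\det g\|=1\}$. The restriction of $\tau$ to this group is irreducible,
so it is algebraically irreducible as an $\mathcal S$-module \cite[\S11.8]{Wal}. By
the open mapping theorem, $V_j=\tau(f_j)V$ with $f_j\to0$ in $\mathcal S$. Put
$\check f_j(g)=f_j(g^{-1})$. Then $W=\sum_j\lambda_j\pi(\check f_j)W_j$ converges and
has the desired property.

Now enumerate $\mathcal T$ as $\tau_1,\tau_2,\ldots$, and consider the real orthogonal
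group $\mathrm O(2)\subset G_2$. Each $\tau_i$ has infinitely many types under the
maximal compact subgroup, all with the same central character. Their highest weights
show that the $\mathrm{SO}(2)$-weights of $\tau_i$ are unbounded. So we can choose
distinct two-dimensional irreducible representations $\varrho_i$ of $\mathrm O(2)$,
and finite vectors $0\ne V_i\in\tau_i$ of type $\varrho_i$ that are fixed by $d(-1)$.

Take $W_i$ with $\Psi(s;W_i,V_i)=L(s,\pi\boxtimes\tau_i)$. After projecting, we may
assume that $W_i$ has type $\varrho_i$. In a Fr\'echet space we can choose
$\varepsilon_i>0$ so that $W^\sharp=\sum\varepsilon_iW_i$ converges. Then
$\Psi(s;W^\sharp,V_i)=\varepsilon_iL(s,\pi\boxtimes\tau_i)$. The characters of $G_1$
are countable up to twists by $\|\cdot\|^s$, and they are separated by the maximal
compact subgroup of $G_1$. So the same construction gives a vector $W^\flat$ that
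serves for all characters. This settles the case $n=2$.

For $n\ge3$, put $W'=W^\flat-W^\sharp$, choose $x$ with $\psi_v(x)=\sqrt{-1}$, and let
\[
W''=\tfrac12\bigl(W'-\sqrt{-1}\,(I_n+xE_{23})W'\bigr),\qquad W'''=W''-d(-1)W''.
\]
For $y\in G_1$ we have $W''(y)=W'(y)$ and $W''(y\,d(-1))=0$. Thus $W'''=W'$ on $G_1$.
Since $W'''$ is odd under $d(-1)$, it pairs to zero with every $V_i$. Hence
$W=W^\sharp+W'''$ serves for all $\tau$.
\end{proof}

\subsection{Proof of Theorems~\ref{main1} and~\ref{main2}}
We return to the global setting. The condition on $\beta$ says that
$-\mathsf d_v^m\beta$ is adapted to $\tau_v$ at every finite place. So
Theorem~\ref{main2} follows from Lemma~\ref{euler}, \eqref{transport} and
Proposition~\ref{naive}.

For Theorem~\ref{main1}, let $\xi_v$ be the essential vector if $v\nmid\n$. If
$v\mid\n$, let $\xi_v$ and $\mathcal A_v$ be given by Theorem~\ref{local}. For each
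tuple $(\alpha_v)\in\prod_{v\mid\n}\mathcal A_v$, use strong approximation to choose
$\alpha\in F$ with two properties: $\mathsf d_v\alpha$ is integral for $v\nmid\n$, and
$u_1(\mathsf d_v\alpha+\alpha_v)$ fixes $W_{\pi_v}$ for $v\mid\n$. Let $\mathcal A$ be
the set of these $\alpha$.

Now apply Lemma~\ref{euler}, using Theorem~\ref{local} at $v\mid\n$ and
Proposition~\ref{naive} at the other finite places. At the latter, the naive and true
$L$-factors agree. This proves (1). If $\tau$ is unitary and cuspidal, all $\tau_v$ are
moderate, so (2) follows from \eqref{const} and the bound in Theorem~\ref{local}.

Finally, up to twists by $\|\det\|^s$, there are only countably many cuspidal
representations of the groups $\GL_m(\A_F)$. At each archimedean place we apply
Proposition~\ref{archprop} to their local components, and we let $\xi_\infty$ be the
tensor product of the resulting vectors. Absorbing $C^{-1}$ into $\varphi_\infty$
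gives (3).\qed

\section{$\GL_3\times\GL_2$}\label{sharp}
We end by showing that Theorem~\ref{local} cannot be brought closer to the shape of
\cite[Theorem~3.4]{BKL1}. We use local notation. Let $\chi$ be a ramified quadratic
character, let $\St$ be the Steinberg representation of $G_2$, and put
\[
\pi=\chi\otimes(\St\boxplus\mathbf 1)\in\G_3,\qquad\tau_*=\chi\otimes\St\in\G_2.
\]
With $X=q^{-s}$, we have by \cite[Theorem~8.2]{JPSS2}
\[
L(s,\pi)=1,\qquad
L(s,\pi\boxtimes\tau_*)^{-1}=(1-X)(1-q^{-1}X)(1-q^{-1/2}X).
\]
Let $N_3$ be the unipotent radical of $P_3$. All representations of $G_2$ used below
have trivial central character, so $V^0_\tau$ is their usual essential vector.

\begin{proposition}\label{counter}
Let $\pi$ and $\tau_*$ be as above.
\begin{enumerate}
\item The factor $L(s,\pi\boxtimes\tau_*)$ is not a linear combination of integrals
$\Psi(s;uW^0_\pi,V)$ with $u\in U_3$ and $V\in\W(\tau_*,\psi^{-1})$.
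\item There is no $W\in\W(\pi,\psi)$ such that, for every $\tau\in\G_2$, some
$u\in N_3$ satisfies $\Psi(s;uW,V^0_\tau)\in\C^\times L(s,\pi\boxtimes\tau)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{schur}, the restriction of $W^0_\pi$ to $P_3$ is supported where
$\|\det\|=1$. So the integrals in (1) are independent of $s$, which proves (1).

For (2), let $S_t$ be the normalized spherical $\psi^{-1}$-Whittaker function on $G_2$
with Satake parameters $t,t^{-1}$. Put
\[
V_t(g)=G^{-1}\chi(\det g)\int_{\oo^\times}\chi(a)\,
S_t\!\left(g\begin{psmallmatrix}1&a\varpi^{-c(\chi)}\\&1\end{psmallmatrix}\right)
d^\times a,
\]
where $G$ is the Gauss sum that makes $V_t(1)=1$. The values of $V_t$ are Laurent
polynomials in $t$, and the restriction of $V_t$ to $G_1$ is $\mathbf 1_{\oo^\times}$.
If $t^2\ne q^{\pm1}$, then $V_t$ is therefore the new vector of the twist $\tau_t$ by
$\chi$ of an irreducible unramified principal series. Its $L$-factor is
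\[
L_t=L(s,\pi\boxtimes\tau_t)=\prod_\pm(1-t^{\pm1}X)^{-1}(1-t^{\pm1}q^{-1/2}X)^{-1}.
\]
If $t=q^{1/2}$, then $S_t$ lies in the Whittaker model of
$\Ind(\|\cdot\|^{1/2},\|\cdot\|^{-1/2})$, which contains $\St$ with trivial quotient.
The average against $\chi(a)$ vanishes in this quotient. Hence
$V_{q^{1/2}}=V^0_{\tau_*}$.

Suppose that $W$ exists. The set $N_3W$ is countable, so one element $u\in N_3$
satisfies $\Psi(s;uW,V_t)=C(t)L_t$ for infinitely many $t$. Here $C(t)$ is the
coefficient of $X^0$ on the left. All coefficients on both sides are Laurent
polynomials in $t$, so the identity holds for all $t$. At $t=q^{1/2}$ it reads
\[
\Psi(s;uW,V^0_{\tau_*})=C(q^{1/2})\,(1-q^{1/2}X)^{-1}L(s,\pi\boxtimes\tau_*).
\]
A zeta integral cannot have this extra pole, so $\Psi(s;uW,V^0_{\tau_*})=0$.

Now let $u'\in N_3$ be arbitrary. On $G_2$, the function $u'W-uW$ vanishes unless the
last row lies in a compact subset of $F_v^2\setminus\{0\}$. By the Iwasawa
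decomposition,
\[
\Psi(s;u'W,V^0_{\tau_*})=\Psi(s;u'W-uW,V^0_{\tau_*})
\]
is therefore a $\C[X^{\pm1}]$-linear combination of integrals
$\int_{G_1}W'(y)V'(y)\|y\|^{s-\frac32}d^\times y$, with $W'\in\W(\pi,\psi)$ and
$V'\in\W(\tau_*,\psi^{-1})$. For unitary characters $\eta$, the poles of
$L(s,\pi\otimes\eta)$ and $L(s,\tau_*\otimes\eta)$ are simple and lie in $\Re(s)\le0$
and $\Re(s)\le-\frac12$, respectively. Hence $W'(y)$ and $V'(y)$ are both $O(\|y\|)$,
and these integrals converge for $\Re(s)>-\frac12$.

So $\Psi(s;u'W,V^0_{\tau_*})$ is holomorphic at $s=0$ for every $u'\in N_3$. Since
$L(s,\pi\boxtimes\tau_*)$ has a pole there, this is a contradiction.
\end{proof}

\end{document}
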